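\documentclass{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Heat content and exit moment spectra]{Heat content and exit moment spectra \\ of submanifolds in metric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the whole distribution of the Brownian exit time from a submanifold, started at a uniformly chosen point, with the corresponding distribution in a model ball. The comparison implies the upper and lower bounds of Hurtado, Markvorsen and Palmer for the exit moment spectrum, and it needs no balance condition. For minimal submanifolds of Cartan--Hadamard manifolds it is sharp and rigid, and it holds for every compact piece contained in a ball. For nonnegative mean curvature bounds we show that balance is necessary for the original upper bounds. We also find, with or without balance, the best constants for the isoperimetric quotient, the torsional rigidity and the generating function of the spectrum.
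\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the interior of a compact connected Riemannian manifold with smooth nonempty boundary. Let $X_t$ be the Brownian motion generated by $\Delta$, and $\tau$ its exit time from $D$. The functions $u_k(x)=\E_x\tau^k$ solve the hierarchy $\Delta u_k+ku_{k-1}=0$, $u_k|_{\partial D}=0$, with $u_0=1$. Their integrals $\A_k(D)$ form the \emph{exit moment spectrum}. Thus $\A_0(D)$ is the volume $|D|$, and $\A_1(D)$ is the torsional rigidity. The spectrum is obtained from the \emph{heat content} $Q_D$:
\begin{equation}\label{mom}
Q_D(t)=\int_D\Prob_x(\tau>t)\,dx,\qquad \A_k(D)=k\int_0^\infty t^{k-1}Q_D(t)\,dt .
\end{equation}
The second formula defines $\A_k$ for all real $k>0$.

Hurtado, Markvorsen and Palmer \cite[Theorems 4.1 and 4.2]{HMP2} considered extrinsic balls $D_R$ in submanifolds with controlled radial mean curvature. Under an upper bound on the ambient radial curvatures they proved
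\begin{equation}\label{old}
\frac{\A_k(D_R)}{|\partial D_R|}\le\frac{\A_k(B^W_R)}{|\partial B^W_R|},\qquad k=0,1,2,\dots,
\end{equation}
where $B^W_R$ is a ball in a suitable model space. They also proved a dual lower bound. This extended the work on $k=0$ and $k=1$ in \cite{Ma,Pa,MP2,MP3,HMP1}. Both theorems assume that the model is \emph{balanced}. That condition fails for minimal submanifolds of the sphere, and it fails in $\R^n$ when the mean curvature is only bounded by a positive constant.

Later work includes eigenvalue estimates \cite{HMP3} and weighted isoperimetric comparisons \cite{HPR}, whose extrinsic parts again use balance, and intrinsic versions of \eqref{old} \cite{PS}. Pointwise bounds for the $u_k$ on general domains are given in \cite{BMP}.

\subsection{A preview of the results}

Our main results, Theorems \ref{upper} and \ref{lower}, bound $Q_D(t)/|D|$ at every time and assume no balance. Here is the simplest case. We write $B^{b,m}_R$ for the $R$-ball in the $m$-dimensional space form of curvature $b$.

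\begin{theorem}\label{first}
Let $N^n$ be a Cartan--Hadamard manifold with sectional curvatures at most $b\le0$. Let $\overline D{}^m$, $m\ge2$, be any compact connected minimal submanifold with boundary, immersed in a closed $R$-ball of $N$, and put $B=B_R^{b,m}$. Then
\begin{equation}\label{firsteq}
\frac{Q_D(t)}{|D|}\le\frac{Q_B(t)}{|B|}\qquad\text{for all }t>0 .
\end{equation}
Moreover, for all real $k\ge0$,
\[
\frac{\A_k(D)}{|D|}\le\frac{\A_k(B)}{|B|},\qquad
\frac{\A_k(D)}{|\partial D|}\le\frac{\A_k(B)}{|\partial B|}.
\]
Equality holds for one $t>0$, or for one $k>0$, if and only if $D$ is a totally geodesic copy of $B$ concentric with the ambient ball.
\end{theorem}

The boundary of $D$ need not lie on the ambient sphere, and the center need not lie on $D$. The equality statement includes $b=0$, which is excluded from the one in \cite[Theorem 1.2]{HMP2}.

Where the sharp isoperimetric inequality is available, symmetrization \cite{Ba} compares $Q_D$ with the ball of equal volume. This applies to minimal submanifolds of $\R^n$ of codimension at most two \cite{Br}, and to domains in Cartan--Hadamard manifolds according to the recent preprint \cite{OA}. It yields \eqref{firsteq} when $|D|\le|B|$, but a weaker bound when $|D|>|B|$. Extrinsic balls centered on a minimal submanifold always have $|D|\ge|B|$.

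The second result settles the role of balance in \eqref{old}. The notation is explained in Section \ref{pre}.

\begin{theorem}\label{second}
Fix $m$, $R$, a warping function $w$, and a bound $h$ for the radial mean curvature with $0\le h<w'/w$ on $(0,R]$. Then \eqref{old} holds for all $k$ and all extrinsic balls with these bounds if and only if the model is balanced. In either case, with $a=m(w'/w-h)$ and $A(r)=w^{m-1}(r)\exp(-m\int_0^rh)$, the best constants for $k=0$ and $k=1$ are
\begin{align*}
\sup\frac{|D_R|}{|\partial D_R|}&=\frac1{A(R)}\max_{0\le\xi\le R}\Big(\frac{A(\xi)}{a(\xi)}+\int_\xi^RA\Big),\\
\sup\frac{\A_1(D_R)}{|\partial D_R|}&=\frac1{A(R)}\sup_{0\le\xi\le R}\int_\xi^R\Big(\frac{A(\xi)}{a(\xi)}+\int_\xi^rA\Big)^2\frac{dr}{A(r)} .
\end{align*}
\end{theorem}

Theorem \ref{best} gives the best constant for the generating function of the whole spectrum as well. In the unbalanced case we do not determine the best constant for an individual $k\ge2$. Remark \ref{three} shows that the formula suggested by Theorem \ref{second} is false for $k=3$.

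The transplantation of radial functions, and the use of their convexity, come from \cite{CLY,Ma,HMP2}. Compare also Hajek's convex comparison of diffusions \cite{Ha}. Transplanting $\Prob_x(\tau>t)$ itself cannot prove \eqref{firsteq}. Indeed, on a minimal extrinsic ball in $\R^n$ this function and its transplanted counterpart have the same integral in $t$, so an inequality between them would be an identity. We transplant a twice integrated function instead, and shift it according to the exit point. The error caused by the shift cancels by the symmetry of the heat semigroup, a use of time reversal in the spirit of \cite{LZ}.

\section{Preliminaries and comparison setting}\label{pre}

\subsection{The curvature bounds}

Let $p$ be a pole of $N^n$ and $r=\operatorname{dist}_N(p,\cdot)$. (It suffices that $R$ be less than the injectivity radius at $p$.) Throughout, $\overline D{}^m$, $m\ge2$, is compact and connected, has smooth nonempty boundary, and is immersed in $\{r\le R\}$. We call $D$ an \emph{extrinsic ball} if $r=R$ on $\partial D$. The operators $\nabla$ and $\Delta$ are those of $D$. We put
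\[
\theta=|\nabla r|^2\le1,\qquad \mathcal C=-\langle\nabla^Nr,H\rangle,
\]
where $H$ is the mean curvature vector.

Let $w$ be the warping function of a smooth model space $M^n_w$ with pole $p_w$. Let $h$ and $g$ be smooth on $[0,R]$, with $0<g\le1=g(0)$. Set
\[
\eta=\frac{w'}{w},\qquad a=m(\eta-h),\qquad A(r)=w^{m-1}(r)\,e^{-m\int_0^rh},\qquad V(r)=\int_0^rA ,
\]
so that $A'/A=a-\eta$. We use the two comparison constellations of \cite{HMP2}, without their balance condition:
\begin{itemize}
\item[(U)] The $p$-radial sectional curvatures of $N$ are at most $-w''/w$, $\mathcal C\le h(r)$, and $a>0$ on $(0,R]$. Here we set $g\equiv1$.
\item[(L)] The $p$-radial sectional curvatures of $N$ are at least $-w''/w$, $\mathcal C\ge h(r)$, and $|\nabla r|\ge g(r)$.
\end{itemize}
Balance implies $a>0$. Without $a>0$ there is in general no finite upper bound (Remark \ref{apos}). Where $r>0$, the Laplacian comparison theorem (\cite{GW}; see also \cite[Section 2]{HMP2}) gives
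\begin{equation}\label{lap}
\Delta r\ge a-\eta\theta\ \text{ under (U)},\qquad \Delta r\le a-\eta\theta\ \text{ under (L)}.
\end{equation}
If $N=M^n_w$, then $\Delta r=(m-\theta)\eta-m\,\mathcal C$.

\subsection{The comparison spaces}\label{spaces}

We first define a function $q$ on $[0,R]$. Under (U), let $e=A/a-V$, with $e(0)=0$, and put
\begin{equation}\label{qU}
q(r)=\frac1{A(r)}\Big(V(r)+\max_{[0,r]}e\Big)=\frac1{A(r)}\max_{0\le\xi\le r}\Big(\frac{A(\xi)}{a(\xi)}+\int_\xi^rA\Big).
\end{equation}
Then $aq\ge1$, and $(Aq)'\ge A$ almost everywhere. These are the cases $\theta=0$ and $\theta=1$ of an inequality which is affine in $\theta$, so
\begin{equation}\label{qUineq}
\theta q'+(a-\eta\theta)q\ge1\qquad(0\le\theta\le1).
\end{equation}

Under (L), let $q$ be the solution of
\begin{equation}\label{qL}
q'=\eta q+\min\{1-aq,\ (1-aq)/g^2\},\qquad q=r/m+O(r^2).
\end{equation}
To see that it exists, write the equation for $z=q/w$ and note that $aw=m+O(r)$. For large $C$ the region $|z-1/m|\le Cr$ is forward invariant near $r=0$, and $z'$ is bounded in it. So the solutions with $z(\varepsilon)=1/m$ subconverge as $\varepsilon\to0$. The solution is unique because $z'$ is a decreasing function of $z$ for small $r$. It extends to $[0,R]$, and it stays positive because $z'>0$ where $z=0$. Checking $\theta=g^2$ and $\theta=1$, we get
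\begin{equation}\label{qLineq}
\theta q'+(a-\eta\theta)q\le1\qquad(g^2\le\theta\le1).
\end{equation}

In both cases $q$ is Lipschitz, positive on $(0,R]$, and equal to $r/m+O(r^2)$. Put $s(r)=\int_0^r1/g$ and $q_*(s(r))=g(r)q(r)$. Our \emph{comparison ball} $B^*$ is the $m$-dimensional model ball of radius $s(R)$ whose isoperimetric quotient function is $q_*$. Explicitly, its warping function $W_*$, which is Lipschitz, is given by
\[
W_*^{m-1}=V_*',\qquad V_*'/V_*=1/q_*,\qquad V_*(s)\sim s^m/m\quad(s\to0).
\]

\subsection{The balance condition}\label{balance}

Let $q_W$ be the isoperimetric quotient of the model $M^m_W=C^m_{w,g,h}$ of \cite{HMP2}. The function $\tilde q(r)=q_W(s(r))/g(r)$ solves $\tilde q'=\eta\tilde q+(1-a\tilde q)/g^2$, and the model is called \emph{balanced} if $a\tilde q\ge1$ on $(0,R]$. Under (L) this says that $\tilde q$ solves \eqref{qL}. Under (U) we have $W^{m-1}=A$ and $\tilde q=V/A$, so it says that $e\le0$. In both settings, therefore,
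\[
B^*=B^W_{s(R)}\quad\text{whenever the model is balanced.}
\]

Under (U) one computes $e'=-A(wa)'/(wa^2)$. Hence the model is balanced if $wa$ is nondecreasing, while $q=1/a$ if $wa$ is nonincreasing. For minimal submanifolds under the curvature bound $1$, with $R<\pi/2$, we get $q=\frac1m\tan r$. (The resulting bound for $k=0$ is known \cite{MP1}.) For $|H|\le h$ in $\R^n$, with $h$ constant and $hR<1$, we get $q=r/(m(1-hr))$. Both functions are increasing.

\subsection{The transplanted function}

Define
\[
\rho=\int_0^rq,\qquad L=\int_0^Rq,\qquad \sigma\Big(\int_0^rq\Big)=g^2(r)q^2(r).
\]
Then $\sigma(y)\ge cy$ on $[0,L]$ for some $c>0$, and $\sqrt{\sigma(L)}=|B^*|/|\partial B^*|$. The function $\rho$ belongs to $C^{1,1}(\overline D)$, and $\Delta\rho=\theta q'+q\Delta r$ almost everywhere. By \eqref{lap}, \eqref{qUineq} and \eqref{qLineq}, almost everywhere in $D$,
\begin{align}
\Delta\rho\ge1,\qquad|\nabla\rho|^2&\le\sigma(\rho)\qquad\text{under (U)},\label{rhoU}\\
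\Delta\rho\le1,\qquad|\nabla\rho|^2&\ge\sigma(\rho)\qquad\text{under (L)}.\label{rhoL}
\end{align}
Since $\nabla\rho$ and $\Delta\rho$ vanish almost everywhere on each level set of $\rho$, these level sets have measure zero. We shall apply Dynkin's formula to $C^{1,1}$ functions. This is justified by smoothing, since the killed process has a density.

\section{Exit times in the comparison ball}

On $B^*$ we use the radial coordinate $y=\int_0^sq_*\in[0,L]$, for which $dV_*/dy=V_*/\sigma$. Fix a smooth nondecreasing function $\varphi$ on $[0,\infty)$ which is constant for large arguments. With $\tau$ the exit time from $B^*$, set
\[
\kappa=\frac1{|B^*|}\int_{B^*}\E_x\varphi(\tau)\,dx,\qquad f(t,y)=\E_y\varphi(t+\tau)-\kappa .
\]
Let $\psi(t,y)$ be the mean value of $f(t,\cdot)$ over the concentric ball bounded by the level $y$, and put $\ell(t)=\psi(t,L)$. The choice of $\kappa$ gives $\ell(0)=0$. Finally, define
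\[
G(t,y)=\int_y^L\big(\psi(t,z)-\ell(t)\big)\,dz\quad(0\le y\le L),\qquad G(t,y)=0\quad(y\ge L).
\]

\subsection{Two key lemmas}

\begin{lemma}\label{key1}
We have $\psi\ge\ell\ge0$, $\ell'\ge0$ and $\psi\ge f$. The function $G$ is nonnegative, is of class $C^{1,1}$, vanishes for large $t$, and is $O((y-L)^2)$. For all real $c_1,c_2$ and all positive $y\ne L$,
\begin{equation}\label{ident}
\kappa-\varphi(t)+\ell'(t)(y-L)+\ell(t)c_1=G_t+c_1G_y+c_2G_{yy}+\cD(t,y,c_1,c_2),
\end{equation}
where
\[
\cD=\begin{cases}
\psi\,(c_1-1)+\dfrac{\psi-f}{\sigma(y)}\,\big(\sigma(y)-c_2\big),&y<L,\\[2mm]
(\psi-f)(t,L)+\ell'(t)(y-L)+\ell(t)(c_1-1),&y>L.
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $f(t,L)=\varphi(t)-\kappa$, and $f_t=\E_y\varphi'(t+\tau)$ lies between $0$ and $\max\varphi'$. By the Markov property,
\[
f(t,y)-f(t,L)=\E_y\int_0^\tau f_t(t,X_u)\,du .
\]
So this difference is the Green potential of the radial function $f_t(t,\cdot)$, and $\partial_sf=-q_*\psi_t$. Rewriting this in the variable $y$, and differentiating the mean value $\psi$, we obtain
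\begin{equation}\label{fpsi}
f_y=-\psi_t\le0,\qquad \sigma\psi_y=f-\psi .
\end{equation}
Thus $f$ is nonincreasing and Lipschitz in $y$, so $0\le\psi-f\le Cy$. Since $\sigma\ge cy$, the derivative $\psi_y$ is nonpositive and bounded. Also $\ell'=\psi_t(\cdot,L)\ge0$. Hence $\psi\ge\ell\ge0$ and $G\ge0$.

For $y<L$, \eqref{fpsi} gives
\[
G_t=f-(\varphi-\kappa)+\ell'(y-L),\qquad G_y=\ell-\psi,\qquad G_{yy}=(\psi-f)/\sigma .
\]
The first two expressions are Lipschitz and vanish at $y=L$, which proves the regularity statements. Substitution gives \eqref{ident} for $y<L$. For $y>L$ it follows from $(\psi-f)(t,L)=\ell+\kappa-\varphi$.
\end{proof}

We now return to $D$. For the Brownian motion started at $x\in D$, put
\[
Y=L+\rho(x)-\rho(X_\tau)\ \ge\ \rho(x).
\]
In an extrinsic ball, $Y=\rho(x)$. Let $\mathsf p_t$ be the Dirichlet heat kernel of $D$, $P_t$ its semigroup, and $\nu$ the inward unit normal. Recall that under $\Prob_x$ the pair $(\tau,X_\tau)$ has the density $\Pi_t(x,z)=\partial_{\nu_z}\mathsf p_t(z,x)$. This density is positive by Hopf's lemma.

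\begin{lemma}\label{key2}
Under \textup{(U)} or \textup{(L)},
\begin{equation}\label{deficit}
\kappa|D|-\int_D\E_x\varphi(\tau)\,dx\ \ge\ \int_D\E_x\,\cD\big(\tau,Y,\Delta\rho(x),|\nabla\rho(x)|^2\big)\,dx ,
\end{equation}
with equality if $D$ is an extrinsic ball.
\end{lemma}

\begin{proof}
Evaluate \eqref{ident} at $(\tau,Y,\Delta\rho(x),|\nabla\rho(x)|^2)$, take expectations and integrate over $D$. The values $Y=0$ and $Y=L$ occur only on a null set. It remains to prove that
\begin{gather}
\int_D\E_x\big[\ell'(\tau)\big(\rho(x)-\rho(X_\tau)\big)+\ell(\tau)\Delta\rho(x)\big]\,dx=0,\label{rev}\\
\int_D\E_x\big[(G_t+G_y\,\Delta\rho(x)+G_{yy}\,|\nabla\rho(x)|^2)(\tau,Y)\big]\,dx\ge0,\label{hopf}
\end{gather}
with equality in \eqref{hopf} for extrinsic balls.

Dynkin's formula at time $\tau\wedge t$ reads
\[
P_t\rho(x)+\E_x[\rho(X_\tau);\tau\le t]=\rho(x)+\int_0^tP_u\Delta\rho(x)\,du .
\]
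Integrate over $D$, and use the symmetry of the semigroup together with $P_u1(x)=\Prob_x(\tau>u)$. This gives
\[
\int_D\E_x\big[\big(\rho(x)-\rho(X_\tau)\big)1_{\{\tau\le t\}}+(\tau\wedge t)\,\Delta\rho(x)\big]\,dx=0 .
\]
Since $\ell(0)=0$ and $\ell'$ vanishes for large $t$, integration against $-\ell''(t)\,dt$ yields \eqref{rev}.

For $z\in\partial D$ put $\Gamma_z(t,x)=G(t,L+\rho(x)-\rho(z))$ and $z_\varepsilon=\exp_z(\varepsilon\nu)$. Dynkin's formula gives
\begin{equation}\label{dyn}
\int_0^\infty\!\!\int_D\mathsf p_t(z_\varepsilon,x)\,(\partial_t+\Delta)\Gamma_z(t,x)\,dx\,dt=\E_{z_\varepsilon}\Gamma_z(\tau,X_\tau)-\Gamma_z(0,z_\varepsilon).
\end{equation}
The first term on the right is nonnegative, and it is zero for an extrinsic ball. The second is $O(\varepsilon^2)$, uniformly in $z$.

The nonnegative kernels $\varepsilon^{-1}\mathsf p_t(z_\varepsilon,x)$ converge pointwise to $\Pi_t(x,z)$. Their total masses in $(z,t,x)$ satisfy
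\[
\varepsilon^{-1}\int_{\partial D}u_1(z_\varepsilon)\,dz\longrightarrow\int_{\partial D}\partial_\nu u_1=|D| ,
\]
and $|D|$ is the total mass of $\Pi$. By Scheff\'e's lemma the kernels converge in $L^1$. As $(\partial_t+\Delta)\Gamma_z$ is bounded, we may divide \eqref{dyn} by $\varepsilon$, integrate in $z$ and let $\varepsilon\to0$. The result is \eqref{hopf}, with equality for extrinsic balls.
\end{proof}

\section{Upper and lower bounds for the heat content}

\begin{theorem}\label{upper}
Assume \textup{(U)}. Suppose that $D$ is an extrinsic ball, or that $D$ is arbitrary and $q$ is nondecreasing. Then for all $t>0$
\begin{equation}\label{main}
\frac{Q_D(t)}{|D|}\le\frac{Q_{B^*}(t)}{|B^*|},\qquad\text{and}\qquad\frac{|D|}{|\partial D|}\le\frac{|B^*|}{|\partial B^*|}=q(R).
\end{equation}
Consequently, for all real $k\ge0$,
\begin{equation}\label{mainmom}
\frac{\A_k(D)}{|D|}\le\frac{\A_k(B^*)}{|B^*|},\qquad\frac{\A_k(D)}{|\partial D|}\le\frac{\A_k(B^*)}{|\partial B^*|}.
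\end{equation}
Suppose that equality holds in the heat content inequality for one $t>0$, or in one of the inequalities \eqref{mainmom} for one $k>0$. Then $D$ is a geodesic cone of radius $R$ with vertex $p$, we have $\Delta\rho=1$, and equality holds throughout.
\end{theorem}

\begin{proof}
Either $Y=\rho(x)$, or $\sigma$ is nondecreasing and $Y\ge\rho(x)$. In both cases \eqref{rhoU} gives $|\nabla\rho(x)|^2\le\sigma(Y)$ when $Y<L$. Since also $\Delta\rho\ge1$, Lemma \ref{key1} shows that every term of $\cD$ in \eqref{deficit} is nonnegative. Therefore $\int_D\E_x\varphi(\tau)\,dx\le\kappa|D|$. Letting $\varphi$ converge boundedly and pointwise to $1_{(t_0,\infty)}$ proves the heat content inequality at the time $t_0$.

The divergence theorem gives
\[
|D|\le\int_D\Delta\rho\le\int_{\partial D}|\nabla\rho|\le\sqrt{\sigma(L)}\,|\partial D| .
\]
This completes \eqref{main}, and \eqref{mainmom} follows from \eqref{mom}.

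Equality in \eqref{mainmom} for some $k>0$ forces equality of the normalized heat contents at all times. So suppose that they agree at some $t_0>0$. In the limit just taken, for $0<t<t_0$, the function $f(t,y)+\kappa$ becomes the model probability $\Prob_y(\tau>t_0-t)$. This probability is strictly decreasing in $y$. Indeed, the exit time from a lower level is the sum of a positive passage time and an independent exit time from a higher level, and the latter has full support in $(0,\infty)$. So in the limit $\psi-f>0$ for $y>0$, and
\[
\psi\ge\ell(t)=\big(Q_{B^*}(t_0-t)-Q_{B^*}(t_0)\big)/|B^*|>0 .
\]
Discard the term of $\cD$ containing $\ell'$ and apply Fatou's lemma to \eqref{deficit}. Since $\Pi>0$, for almost all $(x,z)\in D\times\partial D$ we obtain
\[
\rho(x)\le\rho(z),\qquad\Delta\rho(x)=1,\qquad|\nabla\rho(x)|^2=\sigma\big(L+\rho(x)-\rho(z)\big).
\]
By continuity, $\rho$ equals its maximum $L'\le L$ on all of $\partial D$, and $|\nabla\rho|^2=\sigma(\rho+L-L')$ everywhere. At an interior minimum of $\rho$ this gives $\rho+L-L'=0$, that is, $\rho=0$ and $L'=L$.

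Hence $D$ is an extrinsic ball through $p$ with $|\nabla r|=1$. The integral curves of $\nabla r$ are then radial geodesics of $N$ issuing from the preimages of $p$. By connectedness there is only one such preimage, so $D$ is a geodesic cone. Finally, $\cD=0$ for every $\varphi$ and $|\nabla\rho|=q(R)$ on $\partial D$, so equality holds throughout.
\end{proof}

\begin{theorem}\label{lower}
Assume \textup{(L)} and let $D$ be an extrinsic ball. Then for all $t>0$
\[
\frac{Q_D(t)}{|D|}\ge\frac{Q_{B^*}(t)}{|B^*|},\qquad\text{and}\qquad\frac{|D|}{|\partial D|}\ge\frac{|B^*|}{|\partial B^*|}.
\]
Consequently, both inequalities \eqref{mainmom} are reversed for all real $k\ge0$.
\end{theorem}

\begin{proof}
Here $Y=\rho(x)\le L$, and \eqref{deficit} is an equality. By \eqref{rhoL} and Lemma \ref{key1}, $\cD\le0$. Letting $\varphi\to1_{(t,\infty)}$ gives the first inequality. Since $\rho$ attains its maximum along $\partial D$,
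\[
|D|\ge\int_D\Delta\rho=\int_{\partial D}|\nabla\rho|\ge\sqrt{\sigma(L)}\,|\partial D| .
\]
The statement about the moments follows from \eqref{mom}.
\end{proof}

By Subsection \ref{balance}, for balanced models and integer $k$ the bounds for $\A_k/|\partial D|$ in these two theorems are exactly those of \cite[Theorems 4.1 and 4.2]{HMP2}.

\section{Best constants without balance}

For real $\lambda$ let
\[
\cR_D(\lambda)=\sup_{v\in H^1_0(D)}\int_D\big(2v+\lambda v^2-|\nabla v|^2\big).
\]
If $\lambda$ is less than the first Dirichlet eigenvalue $\lambda_1$, this equals $\int_D(-\Delta-\lambda)^{-1}1$. In particular,
\[
\cR_D(\lambda)=\sum_{k\ge1}\frac{\lambda^{k-1}}{k!}\,\A_k(D)\qquad(|\lambda|<\lambda_1),
\]
so $\cR_D$ is the generating function of the spectrum.

Assume (U). For $0\le\xi\le R$ define a measure $\mu_\xi$ and a function $\cR_\xi\ge0$ by
\[
\mu_\xi=\frac{A(\xi)}{a(\xi)}\,\delta_\xi+A\,1_{[\xi,R]}\,dr,\qquad
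\cR_\xi(\lambda)=\sup_v\Big\{\int(2v+\lambda v^2)\,d\mu_\xi-\int_\xi^Rv'^2A\,dr\Big\}.
\]
Here $v$ ranges over $H^1((\xi,R),A\,dr)$ with $v(R)=0$. The measure $\mu_\xi$ describes a model annulus with extra mass on its inner boundary. In both suprema it suffices to take $v$ Lipschitz with $2v+\lambda v^2\ge0$: replace $v$ by $|v|$ if $\lambda\ge0$, and truncate it to $[0,1/|\lambda|]$ if $\lambda<0$.

\begin{theorem}\label{best}
Assume \textup{(U)} and let $D$ be an extrinsic ball. Then for every real $\lambda$
\begin{equation}\label{gen}
\frac{\cR_D(\lambda)}{|\partial D|}\le\frac1{A(R)}\sup_{0\le\xi\le R}\cR_\xi(\lambda).
\end{equation}
If $h\ge0$, then neither this bound nor the bound $|D|/|\partial D|\le q(R)$ can be lowered. This remains true among the $p_w$-centered extrinsic balls of properly embedded submanifolds through $p_w$ in the spaces $M^n_w$, with $n$ arbitrary.
\end{theorem}

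We prove \eqref{gen} by splitting $D$ into one-dimensional problems, a classical device for membranes (see \cite{He}).

\begin{proof}[Proof of \eqref{gen}]
The field $Z=w(r)\nabla r$ is a smooth gradient, and $\operatorname{div}Z\ge wa\ge c>0$ by \eqref{lap}. By Hopf's lemma $Z$ points strictly outward along $\partial D$. The points whose forward orbits never reach $\partial D$ form a forward invariant set. The flow expands volume exponentially, so this set is null.

The rest of $D$ is foliated by the backward orbits of the points $z\in\partial D$. Each orbit is parametrized by $r\in(r_z,R]$ for some $r_z\ge0$. In the coordinates $(r,z)$, write the volume element as $j\,dr\,dz$ and put $J=\theta j$. Then
\[
\nabla r=\theta\,\partial_r,\qquad\Delta r=J'/j,\qquad J(R,z)=|\nabla r(z)|\le1 .
\]
Fix $z$ and put $\pi=J/A$. By \eqref{lap},
\[
A\pi'=J'-(a-\eta)J\ge a(j-J)\ge0 .
\]
Extend $\pi$ by zero below $r_z$. Then $d\pi$ is a positive measure on $[0,R]$ of mass at most $1/A(R)$, and
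\[
j\,dr\le A\pi\,dr+\frac Aa\,d\pi=\int\mu_\xi\,d\pi(\xi),\qquad J(r)=A(r)\int1_{\{\xi\le r\}}\,d\pi(\xi).
\]
Let $v$ be Lipschitz, with $v|_{\partial D}=0$ and $2v+\lambda v^2\ge0$. Since $|\nabla v|^2\ge\theta(\partial_rv)^2$, for almost every $z$ we get
\[
\int_{r_z}^R\big(2v+\lambda v^2-|\nabla v|^2\big)\,j\,dr\le\int\cR_\xi(\lambda)\,d\pi(\xi)\le\frac{\sup_\xi\cR_\xi(\lambda)}{A(R)} .
\]
Integration over $\partial D$ proves \eqref{gen}.
\end{proof}

\subsection{Almost extremal submanifolds}

Consider a rotationally symmetric submanifold of $M^n_w$ on which $|\nabla r|=1/\gamma(r)$. Let $J(r)$ be its \emph{flux}, the integral of $|\nabla r|$ over the level $r$. Then volume is distributed as $\gamma^2J\,dr$, the energy of a radial function $v$ is $\int v'^2J\,dr$, and $|\partial D_R|=\gamma(R)J(R)$. Moreover $\Delta r=J'/(\gamma^2J)$, so that
\begin{equation}\label{adm}
\mathcal C\le h\quad\Longleftrightarrow\quad J'/J\ge a\gamma^2-\eta .
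\end{equation}

\begin{lemma}\label{real}
Let $h\ge0$ and $0<r_0<R$. Let $\gamma>1$ and $J>0$ be smooth on $[r_0,R]$, with $J'/J>a\gamma^2-\eta$. Then there are properly embedded rotationally symmetric copies $P_d$ of $\R^m$ through $p_w$, in spaces $M^{n_d}_w$, with $\mathcal C\le h$ on $\{r\le R\}$ and with the following property. For some constant $C>0$, their data satisfy $\gamma_d\to\gamma$ and $J_d\to CJ$ uniformly on $[r_0,R]$.
\end{lemma}

\begin{proof}
Let $\Psi_d$ be the standard immersion of $S^{m-1}$ into a unit sphere by spherical harmonics of degree $d$ \cite{dCW}. It multiplies the metric by $\Lambda_d=d(d+m-2)/(m-1)$. Given functions $\alpha,\beta,\phi$ of $r$, map $r\zeta\in\R^m$, $|\zeta|=1$, to the point at distance $r$ from $p_w$ in the direction
\[
e^{i\phi}\big(\cos\beta\cos\alpha\ \zeta,\ \cos\beta\sin\alpha\ \Psi_2(\zeta),\ \sin\beta\ \Psi_d(\zeta)\big).
\]
We regard this as a unit vector in a complex Euclidean space. The induced metric is $\gamma_d^2\,dr^2+w^2\Sigma\,g_{S^{m-1}}$, where
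\begin{align*}
\gamma_d^2&=1+w^2(\phi'^2+\beta'^2+\alpha'^2\cos^2\beta),\\
\Sigma&=\Sigma_0\cos^2\beta+\Lambda_d\sin^2\beta,\qquad\Sigma_0=1+(\Lambda_2-1)\sin^2\alpha .
\end{align*}
The flux is $J_d=|S^{m-1}|\,w^{m-1}\Sigma^{(m-1)/2}/\gamma_d$.

Near $r=0$ take $\beta=\phi=0$ and $\alpha=r-Kr^3$. The map is then smooth at the origin, because $r^2\Psi_2(\zeta)$ is a polynomial. Since $a\le m\eta$, the quantity $J_d'/J_d-a\gamma_d^2+\eta$ is at least
\begin{align*}
&\Big(\frac{m-1}2\log\Sigma_0-\log\gamma_d\Big)'-m\eta(\gamma_d^2-1)\\
&\qquad=(m+1)(r-4Kr^3)-(r-12Kr^3)-m(r-6Kr^3)+c\,r^3+O(r^5)\\
&\qquad=\big((2m+8)K+c\big)r^3+O(r^5),
\end{align*}
where $c$ does not depend on $K$. Fix $K$ large, and then $\varepsilon<r_0$, so that this is positive on $(0,\varepsilon]$. Continue $\alpha$ and $\phi$ smoothly from $[0,\varepsilon]$, with $\alpha=0$ and $\phi'=\sqrt{\gamma^2-1}/w$ on $[r_0,R]$.

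Next put $\sin\beta=\chi/\sqrt{\Lambda_d}$, where $\chi$ is a smooth function vanishing on $[0,\varepsilon/2]$. Write $\Sigma_0+\chi^2=\Sigma_0e^u$. As $d\to\infty$,
\[
\gamma_d^2\to1+w^2(\phi'^2+\alpha'^2),\qquad\Sigma\to\Sigma_0e^u\qquad\text{in }C^1[0,R].
\]
For these limits, strict inequality in \eqref{adm} has the form $u'>\Theta$. Here $\Theta$ is smooth on $(0,R]$, independent of $u$, and negative on $(0,\varepsilon]$.

On $[r_0,R]$ define $u$ by requiring the limit flux to be $CJ$. Then $u'>\Theta$ there by hypothesis, and increasing $C$ adds an arbitrarily large constant to $u$. So for large $C$ we can extend $u$ smoothly to $[0,R]$ with $u'>\Theta$, in such a way that $u=0$ on $[0,\varepsilon/2]$, $u=e^{-1/(r-\varepsilon/2)}$ just to the right of $\varepsilon/2$, and $u>0$ thereafter. Then $\chi=\sqrt{\Sigma_0(e^u-1)}$ is smooth.

For large $d$ the inequality \eqref{adm} holds on $[\varepsilon/2,R]$ by the $C^1$ convergence, and it holds on $(0,\varepsilon/2]$ by construction. Any smooth continuation of $\alpha$, $\phi$ and $\beta$ beyond $R$, with $|\alpha|,|\beta|<\pi/2$ throughout, gives a proper embedding.
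\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{best}]
Let $\pi_0$ be the distribution function of a probability measure with finite support in $(r_0,R)$. Approximate it on $[r_0,R]$, away from its jumps, by smooth functions $\pi>0$ with $\pi'>0$, $\pi(R)=1$ and $\pi'(R)\to0$. For $0<\delta<1$ the functions
\[
J=A\pi,\qquad\gamma^2=1+(1-\delta)\frac{\pi'}{a\pi}
\]
satisfy the hypotheses of Lemma \ref{real}, and $\gamma^2J=A\pi+(1-\delta)A\pi'/a$.

Letting $\delta\to0$ along a diagonal sequence, we obtain extrinsic balls $D_i$ with the following property. After multiplication by $A(R)/|\partial D_i|$, their fluxes on $[r_0,R]$ converge boundedly and almost everywhere to $A\pi_0$, and their volume distributions on $[r_0,R]$ converge weakly to $\int\mu_\xi\,d\pi_0(\xi)$.

Take $d\pi_0=\delta_\xi$ with $0<\xi<R$. Use radial Lipschitz test functions which are constant on $[0,\xi]$ and satisfy $2v+\lambda v^2\ge0$. We get
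\[
\liminf\frac{|D_i|}{|\partial D_i|}\ge\frac{\mu_\xi([0,R])}{A(R)},\qquad
\liminf\frac{\cR_{D_i}(\lambda)}{|\partial D_i|}\ge\frac{\cR_\xi(\lambda)}{A(R)} .
\]
The endpoints $\xi=0,R$ do not increase the suprema. Indeed, $\mu_\xi([0,R])$ is continuous in $\xi$, $\cR_R=0$, and $\cR_0\le\liminf_{\xi\to0}\cR_\xi$ by testing with a fixed Lipschitz function. In view of \eqref{qU}, the proof is complete.
\end{proof}

These examples satisfy $\mathcal C\le h$, as the comparison setting requires. We do not claim that they are minimal when $h=0$.

\begin{remark}\label{apos}
Suppose that $h\ge0$ and that $a$ vanishes somewhere in $(0,R]$. Take $r_0$ to the left of that point. Let $\gamma^2-2$ be a nonnegative bump of integral $1/\delta$, supported in $(r_0,R)\cap\{|a|<\delta\}$. Define $J$ by $J'/J=a\gamma^2-\eta+1$ and $J(R)=1$. As $\delta\to0$, $J$ stays between positive constants while $\int\gamma^2J\to\infty$. By Lemma \ref{real}, $|D_R|/|\partial D_R|$ is unbounded.
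\end{remark}

\begin{remark}\label{three}
The bound \eqref{gen} cannot be read coefficient by coefficient. For a rotationally symmetric ball with volume distribution $\mu$ and flux $J$, we have $\A_3/6=\mathcal T(\mu,J)$, where
\[
\mathcal T(\mu,J)=\int\Big(\int_{[0,r]}u\,d\mu\Big)^2\frac{dr}{J(r)},\qquad u(r)=\int_r^R\frac{\mu([0,t])}{J(t)}\,dt .
\]
The coefficient of $\lambda^2$ in $\cR_\xi$ is $\mathcal T(\mu_\xi,A)$. By Fatou's lemma, the balls $D_i$ above satisfy
\[
\liminf\frac{A(R)\,\A_3(D_i)}{6\,|\partial D_i|}\ge\mathcal T\Big(\int\mu_\xi\,d\pi_0,\ A\pi_0\Big).
\]

Take $w=r$, and choose $0<\xi_1<\xi_2<R$ with $\int_{\xi_1}^{\xi_2}r^{1-m}=\int_{\xi_2}^Rr^{1-m}=:c$. Let $h\ge0$ be supported in $\varepsilon$-neighborhoods of $\xi_1$ and $\xi_2$, so that $A/a$ has peaks at these points of heights $1/\varepsilon$ and $T/\varepsilon$, where $T=8^{1/4}$. Let $d\pi_0=x\delta_{\xi_1}+(1-x)\delta_{\xi_2}$. As $\varepsilon\to0$, the right side above, multiplied by $\varepsilon^4c^{-3}$, tends to
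\[
F(x)=(M^2+x)^2+x(M+1)^2,\qquad M=x+(1-x)T .
\]
On the other hand, $\varepsilon^4c^{-3}\sup_\xi\mathcal T(\mu_\xi,A)$ tends to $F(0)=F(1)=8$. Since $F'(1)=20-12T<0$, we have $F(x)>8$ for $x$ slightly less than $1$. So for small $\varepsilon$ the best constant for $k=3$ exceeds the value given by any single $\xi$.
\end{remark}

\section{Constant curvature bounds and the necessity of balance}

We finish by deducing the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{first}]
Let $p$ be the center of the ambient ball, let $w$ be the warping function of constant curvature $b$, and let $h=0$. Then (U) holds, and $wa=mw'$ is nondecreasing. By Subsection \ref{balance}, $B^*=B^{b,m}_R$. Since $A=w^{m-1}$ is log-concave, the function $q(r)=\int_0^rA(r-t)/A(r)\,dt$ is nondecreasing. So Theorem \ref{upper} applies to every $D$ and gives the inequalities.

In the case of equality, $D$ is a geodesic cone of radius $R$ with $\Delta\rho=1$, that is, $\Delta r=(m-1)\eta$. As $\nabla^Nr$ is tangent to $D$, the Hessian comparison theorem gives
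\[
\operatorname{Hess}^Dr\ge\eta\,(g_D-dr^2).
\]
The two sides have the same trace, so they are equal. Hence $g_D=dr^2+w^2g_{S^{m-1}}$, and $D$ is isometric to $B$. If $\mathrm{II}$ denotes the second fundamental form, the Gauss equation and minimality give
\[
m(m-1)b\le m(m-1)b-|\mathrm{II}|^2 .
\]
So $D$ is totally geodesic. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The first formula follows from \eqref{qU} and Theorems \ref{upper} and \ref{best}. For the second, note that $\cR_D(0)=\A_1(D)$. Moreover, the identity $\int v\,d\mu_\xi=-\int_\xi^Rv'(r)\,\mu_\xi([0,r])\,dr$ gives
\[
\cR_\xi(0)=\int_\xi^R\mu_\xi([0,r])^2\,\frac{dr}{A(r)} ,
\]
so Theorem \ref{best} applies again.

If the model is balanced, then \eqref{old} holds by Theorem \ref{upper}. If it is not, then $\max_{[0,R]}e>0$, and so
\[
\sup\frac{|D_R|}{|\partial D_R|}=q(R)>\frac{V(R)}{A(R)}=\frac{|B^W_R|}{|\partial B^W_R|} .
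\]
Thus \eqref{old} fails for $k=0$.
\end{proof}

\end{document}
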